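\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}

\begin{document}
\title{Multifractal Analysis for Arbitrary Transcendental Meromorphic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayer and Urba\'nski established the multifractal formalism on the radial Julia set for hyperbolic meromorphic functions of finite order, balanced growth and divergence type. We prove it for every transcendental meromorphic function, every Gibbs measure and every value of the local dimension.

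For hyperbolic functions we show, without growth conditions, that the spectrum is real-analytic except at no more than three points. Off an explicit interval it is also real-analytic in the parameter of any stable family. Finally we consider the whole Julia set. The formalism extends to it under the growth condition of Mayer and Urba\'nski when the postsingular set is bounded, but it fails for a hyperbolic function of order zero.
\end{abstract}
\maketitle

\section{Introduction}

For a hyperbolic rational map, the dimensions of the level sets of the local dimension of a Gibbs measure are given by the Legendre transform of the temperature function, and this spectrum is real-analytic (see \cite{PU}). For a transcendental map the Julia set in $\C$ is not compact, and its escaping part may have larger dimension than its radial part.

Mayer and Urba\'nski \cite{MU1} developed the thermodynamical formalism for \emph{dynamically semi-regular} functions. These are the hyperbolic meromorphic functions of finite order $\rho$ which satisfy, on the Julia set,
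\begin{equation}\label{growth}
|f'(z)|\ge\kappa^{-1}(1+|z|)^{\al_1}(1+|f(z)|^{\al_2}),\qquad \al_2>\max\{0,-\al_1\}.
\end{equation}
Assuming in addition a two-sided form of \eqref{growth}, positive order and divergence type, they proved that the spectrum on the radial Julia set is the Legendre transform of the temperature function and is real-analytic \cite[Chapter 8]{MU1}. Their final theorem gives real-analytic dependence on a parameter, for uniformly balanced families of bounded deformation in the Speiser class \cite[Chapter 9]{MU1}.

Much of the surrounding theory has since been extended; see the survey \cite{MU3}. Rempe \cite{Re} identified the dimension of the radial Julia set with the hyperbolic dimension for all meromorphic functions. Bara\'nski, Karpi\'nska and Zdunik obtained Bowen's formula and conformal measures for large non-hyperbolic classes \cite{BKZ1,BKZ2}. Gibbs states for further hyperbolic classes are constructed in \cite{MU2,Na}. Analyticity of the hyperbolic dimension is studied in \cite{SU}, and Mayer and Zdunik \cite{MZ} showed that it can fail. As far as we know, the multifractal theorems of \cite{MU1} have remained the most general ones for transcendental maps. We improve them in three ways.

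First, we remove every assumption on the function. Theorem \ref{main} says that for any transcendental meromorphic $f$ and any Gibbs measure $m$,
\[
\HD\{z\in J_r: d_m(z)=\al\}=\inf_{q\in\R}\,(T(q)+q\al)
\]
whenever the right-hand side is finite, endpoints included. For other $\al$ the level set has at most four points. The theorem applies in particular to every fully supported conformal measure of a potential $-t\log|f'|-p$.

Second, we determine the regularity of the spectrum for a class $\cH$. It contains all semi-regular functions and all hyperbolic functions with bounded postsingular set. By Theorem \ref{analytic}, the spectrum is real-analytic, jointly in $\al$ and in the parameter of any stable family, outside an explicit interval on which it has at most two affine pieces. Finite order, the Speiser class, balanced growth, bounded deformation and divergence type are not needed. In the setting of \cite{MU1} the interval is empty. In general the spectrum can have a corner (Proposition \ref{corner}).

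Third, we ask whether the radial set can be replaced by the whole Julia set. The answer is yes for semi-regular functions with bounded postsingular set, such as hyperbolic exponential, sine, tangent and elliptic functions (Corollary \ref{whole}). It is no for hyperbolic functions in general (Theorem \ref{counter}). Our counterexample has poles. We do not decide the question for all hyperbolic entire functions, nor for semi-regular functions with unbounded postsingular set.

Section 2 contains the definitions. Section 3 proves the first result. It combines Rempe's direct use of univalent branches \cite{Re} with a concatenation of expanding subsystems, as in \cite{GPR} for Lyapunov spectra of rational maps; compare \cite{JK} for infinite iterated function systems. In Section 4 we induce on a nice set \cite{RL,Do}, as is done in \cite{SU}, and prove exponential tails. The underlying idea is strong positive recurrence, or a pressure gap at infinity \cite{Sa,GST}. Section 5 treats families, using the complexification of \cite{MU1} and Harnack's inequality as in \cite{Ra}. Sections 6 and 7 contain the results on escaping points and the examples. For countable Markov maps, phase transitions in spectra and the effect of transient orbits were studied in \cite{IJ,IJT}.

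\section{Preliminaries, Hyperbolicity and Distortion}

\subsection{Inverse branches}
Throughout, $f$ is a transcendental meromorphic function, possibly entire; see \cite{Be} for the basic facts. We write $J$ for its Julia set in $\C$. The postsingular set $\cP_f$ is the closure in $\C$ of the orbits of the critical and finite asymptotic values. The symbols $\preceq$ and $\asymp$ mean inequality and equality up to multiplicative constants.

A \emph{disk} is a Euclidean disk $D=D(c,r)$ with $c\in J$, and $aD=D(c,ar)$. A \emph{branch over $D$} is a holomorphic map $g:2D\to\C$ with $f^n\circ g=\mathrm{id}$ for some $n=n(g)\ge1$, its \emph{length}. Distinct branches of equal length have disjoint images. Put $\ell(g)=-\log|g'(c)|$. By Koebe's theorem, $|g'|\asymp e^{-\ell(g)}$ on $D$, and there is $K=K(D)$ with
\begin{equation}\label{koebe}
D(z,K^{-1}e^{-\ell(g)})\subset g(D)\subset D(z,Ke^{-\ell(g)})\qquad\text{for }z\in g(\tfrac12D).
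\end{equation}

The \emph{radial Julia set} $J_r$ consists of the $z\in J$ for which there is a disk $D$ with $z\in g(\frac12D)$ for infinitely many branches $g$ over $D$. If $\cP_f\cap J=\emptyset$, these are the points of $J$ whose orbit is defined for all times and does not tend to $\infty$, as in \cite{MU1}.

\begin{lem}\label{finite}
Given $D$, $R$ and $L$, only finitely many branches $g$ over $D$ satisfy $g(D)\cap D(0,R)\ne\emptyset$ and $\ell(g)\le L$. In particular, the spherical diameter of $g(D)$ tends to $0$ as $n(g)\to\infty$.
\end{lem}

\begin{proof}
Suppose that there are infinitely many such branches $g_k$. Along a subsequence, either $|g_k'(c)|\to\infty$, or $|g_k'(c)|\asymp1$ and $g_k(c)$ converges in $J$. In both cases Koebe's theorem gives a disk $B$ contained in $g_k(2D)$ for all large $k$. The lengths $n(g_k)$ are then distinct, and $f^{n(g_k)}(B)\subset2D$. This contradicts Cauchy's estimate at a repelling periodic point in $B$.
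\end{proof}

Call $w\in J$ \emph{non-exceptional} if every open set meeting $J$ contains a point $z$ with $f^n(z)=w$ and $(f^n)'(z)\ne0$ for some $n\ge1$. Among any five Jordan domains with disjoint closures there is one over which every open set meeting $J$ contains a simple island of an iterate. This is a consequence of Ahlfors' theorem \cite[Section 2]{Re}. Hence there are at most four exceptional points. If $\cP_f\cap J=\emptyset$ there are none, since a point with finite backward orbit is an asymptotic value.

\subsection{Conformal measures and Gibbs measures}
A \emph{potential} is a real function $\phi$ which is continuous on $J$ away from poles and critical points. We write $S_n\phi=\sum_{i<n}\phi\circ f^i$ and, for a branch $g$ over $D(c,r)$,
\[
u(g)=-S_{n(g)}\phi(g(c)).
\]
Let $m$ be a locally finite Borel measure on $\C$ with support $J$. It is \emph{conformal} for $\phi$ if it gives no mass to poles and
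\[
m(g(B))=\int_Be^{S_{n(g)}\phi\circ g}\,dm
\]
for all branches $g$ and Borel sets $B$ in their domains. Thus the eigenvalue is absorbed in $\phi$.

\begin{dfn}
The measure $m$ is a \emph{Gibbs measure} for $\phi$ if each point of $J$ has a neighbourhood with the following property. For every disk $D=D(c,r)$ in it and every $R$,
\begin{equation}\label{gibbs}
\sup_{x\in D\cap J}\big|\log m(g(D))-S_{n(g)}\phi(g(x))\big|=o\big(\ell(g)+|u(g)|\big)
\end{equation}
as $\ell(g)\to\infty$, where $g$ runs over the branches over $D$ with $|g(c)|\le R$. Such disks are called \emph{small}.
\end{dfn}

This property survives multiplication of $m$ by a positive continuous function. A change of conformal metric therefore does not affect it, and we use Euclidean derivatives in potentials.

For a conformal measure, the left side of \eqref{gibbs} is at most a constant plus the oscillation of $S_n\phi\circ g$ on $D\cap J$. So a conformal measure for $\phi=-t\log|f'|+h$ is a Gibbs measure in each of the following cases.
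\begin{itemize}
\item $f$ is arbitrary and $h$ is constant. The oscillation is bounded.
\item $f$ is arbitrary, $t\ge0$, and $h$ is continuous and negative on $J\cup\{\infty\}$. The oscillation is $O(1)+o(n(g))$ by Lemma \ref{finite}, while $u(g)\succeq n(g)$.
\item $f$ and $h$ are as in the next subsection. The oscillation is bounded. This covers the conformal measures and Gibbs states of \cite{MU1}.
\end{itemize}

\subsection{Hyperbolicity and tame potentials}
Put
\[
|f'(z)|_\tau=|f'(z)|\,(1+|z|)^\tau(1+|f(z)|)^{-\tau}.
\]

\begin{dfn}
We write $f\in\cH$ if $\cP_f\cap J=\emptyset$ and, for some $\tau$, the function $|f'|_\tau$ has a positive lower bound on $J$ and tends to $\infty$ as $\min\{|z|,|f(z)|\}\to\infty$ in $J$. Poles are excluded here.
\end{dfn}

Semi-regular functions belong to $\cH$: use \eqref{growth} with $\max\{0,-\al_1\}<\tau<\al_2$. So does every $f$ for which $\cP_f$ is bounded and disjoint from $J$. Indeed, Rippon and Stallard \cite{RS} proved for such $f$ that $|f'|_1\succeq1$ on $J$, and that $|f'(z)|_1\succeq\log|f(z)|$ when $|z|$ and $|f(z)|$ are large.

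Let $f\in\cH$. A bounded real function $h$ on $J$ is \emph{dynamically H\"older} if each point of $J$ is the centre of a disk $D$ with $2D\cap\cP_f=\emptyset$ such that, for some $C,\beta>0$,
\begin{equation}\label{holder}
|S_{n(g)}h(g(x))-S_{n(g)}h(g(y))|\le C|x-y|^\beta
\end{equation}
for all branches $g$ over $D$ and all $x,y\in D\cap J$. The bounded weakly H\"older functions of \cite[Section 4.3]{MU1} have this property. For $\psi=-s\log|f'|+h$ with such an $h$, a point $w\in J$ and a bounded open set $V$ meeting $J$, consider
\[
\Sigma(\psi)=\sum_{n\ge1}\ \sum_{z\in V\cap f^{-n}(w)}e^{S_n\psi(z)}.
\]

\begin{lem}\label{indep}
The convergence of $\Sigma(\psi)$ does not depend on $w$ or $V$.
\end{lem}

\begin{proof}
Let $w',V'$ be another choice. Take a disk $D$ about $w$ as in \eqref{holder} and an iterated preimage $w''\in D$ of $w'$. By Lemma \ref{finite}, the points $g(w'')$ with $g(w)\in V$ lie in a compact subset of $J$. Cover it by finitely many disks, each having a branch $b$ into $V'$. The assignment $g(w)\mapsto b(g(w''))$ sends terms of the first series to comparable terms of the second, with bounded multiplicity.
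\end{proof}

We define the \emph{pressure} and the \emph{finiteness exponent} by
\[
P(\psi)=\inf\{p:\Sigma(\psi-p)<\infty\},\qquad \theta=\inf\{s:P(-s\log|f'|)<\infty\}.
\]
Comparing areas gives $P(-2\log|f'|)\le0$, so $\theta\le2$. We call $-t\log|f'|+h$ \emph{tame} if $h$ is dynamically H\"older and $t>\theta$. The tame potentials of \cite{MU1} are tame in this sense and have the same pressure. To see this, apply the convergence of the normalized transfer operator \cite[Section 6.1]{MU1} to a bump function.

\section{Multifractal Analysis}

In this section $f$ is arbitrary and $m$ is a Gibbs measure for a potential $\phi$. Put
\[
d_m(z)=\lim_{r\to0}\frac{\log m(D(z,r))}{\log r},\qquad \cD(\al)=\{z\in J_r:d_m(z)=\al\},\qquad\cF(\al)=\HD(\cD(\al)).
\]

\subsection{The temperature function}
Fix a non-exceptional repelling periodic point $c$. Choose a small disk $D$ about $c$ such that the inverse branch along the cycle is defined on $2D$, and its iterates converge to $c$ uniformly there. Then every open set meeting $J$ contains $a(2D)$ for some branch $a$ over $D$.

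Let $\cG$ be the semigroup of branches $g$ over $D$ with $g(2D)\subset\frac12D$. The \emph{temperature function} and its Legendre transform are
\[
T(q)=\inf\Big\{T:\sum_{g\in\cG}e^{-qu(g)-T\ell(g)}<\infty\Big\},\qquad T^*(\al)=\inf_{q\in\R}\,(T(q)+q\al).
\]
The branches fixing $c$ show that $T(q)>-\infty$. The value $+\infty$ is allowed.

If $f\in\cH$ and $\phi$ is tame, we also require $4D\cap\cP_f=\emptyset$. By Lemma \ref{finite}, all but finitely many branches with $g(c)\in\frac14D$ then belong to $\cG$, so that
\begin{equation}\label{temp}
T(q)=\inf\{T:\Sigma(q\phi-T\log|f'|)<\infty\}.
\end{equation}
In the setting of \cite[Chapter 8]{MU1}, this is the zero of $T\mapsto P(q\phi-T\log|f'|)$ used there.

\begin{thm}\label{main}
Let $f$ be a transcendental meromorphic function, $m$ a Gibbs measure and $\al\in\R$.
\begin{enumerate}
\item If $T^*(\al)>-\infty$, then $\cD(\al)$ is infinite and $\cF(\al)=T^*(\al)$.
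\item If $T^*(\al)=-\infty$, then $\cD(\al)$ contains only exceptional points.
\end{enumerate}
\end{thm}

In particular, $T^*$ does not depend on $D$.

\subsection{The upper bound}

\begin{lem}\label{upper}
The non-exceptional points of $\cD(\al)$ form a set of dimension at most $T^*(\al)$. This set is empty if $T^*(\al)<0$.
\end{lem}

\begin{proof}
Fix $q$, $\e>0$ and $s>T(q)+q\al+|q|\e$. Let $z\in\cD(\al)$ be non-exceptional. From fixed countable collections we can choose
\begin{itemize}
\item a small disk $D'$ with $z\in g(\frac12D')$ for infinitely many branches $g$ over $D'$;
\item a disk $V\ni z$ and a branch $b$ over $V$ with $b(V)\subset\frac12D$;
\item a branch $a$ over $D$ with $a(2D)\subset D'$.
\end{itemize}
It suffices to treat the points $z$ that share these data.

Along the branches $g$ we have $\ell(g)\to\infty$ by Lemma \ref{finite}. By \eqref{koebe}, $\log m(g(D'))=-(\al+o(1))\ell(g)$, and so $u(g)/\ell(g)\to\al$ by \eqref{gibbs}. Eventually $g(D')\subset V$, and then $\hat g=b\circ g\circ a\in\cG$. Moreover $\ell(\hat g)=\ell(g)+O(1)$ and, by \eqref{gibbs}, $u(\hat g)=u(g)+o(\ell(g))$.

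Thus $z$ lies in infinitely many of the sets $g(D')\subset V$ for which $|u(\hat g)-\al\ell(\hat g)|<\e\ell(\hat g)$. The map $g\mapsto\hat g$ is injective, so summing over these sets gives
\[
\sum(\operatorname{diam}g(D'))^s\preceq\sum_{\hat g\in\cG}e^{-qu(\hat g)-(s-q\al-|q|\e)\ell(\hat g)}<\infty.
\]
If $s>0$, the dimension is therefore at most $s$. If $s\le0$, there are only finitely many such sets, and no such $z$.
\end{proof}

\subsection{The lower bound}
By Koebe's theorem and \eqref{gibbs}, for $g=g_1\circ\dots\circ g_j$ with $g_i\in\cG$ we have
\begin{equation}\label{add}
\Big|\ell(g)-\sum\ell(g_i)\Big|+\Big|u(g)-\sum u(g_i)\Big|\le\sum\e(g_i)\big(\ell(g_i)+|u(g_i)|\big),
\end{equation}
where $\e(g)\to0$ as $\ell(g)\to\infty$. Since $m(g(D))\le m(D)$, \eqref{gibbs} also gives
\begin{equation}\label{sign}
|u(g)|\le u(g)+\ell(g)\qquad\text{when $\ell(g)$ is large.}
\end{equation}
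A finite non-empty family $\cA\subset\cG$ is \emph{separated} if the sets $g(D)$, $g\in\cA$, are disjoint. Composing separated families gives a separated family, in which distinct words are distinct maps.

\begin{lem}\label{sep}
If $T<T(q)$, then for arbitrarily large $L$ there is a separated family $\cA$ on which $L\le\ell<L+1$ and $\sum_\cA e^{-qu(g)}\ge e^{TL}$.
\end{lem}

\begin{proof}
Let $\cG_L=\{g\in\cG:L\le\ell(g)<L+1\}$, a finite set. Suppose that $g_1,g_2\in\cG_L$ have lengths $n_1<n_2$ and that $g_1(D)$ meets $g_2(D)$. Then $f^{n_1}\circ g_2$ is a branch over $D$ with derivative $\asymp1$, and its image of $D$ meets $D$. By Lemma \ref{finite}, $n_2-n_1$ is bounded independently of $L$.

So the sets $g(D)$, $g\in\cG_L$, have bounded overlap. By \eqref{koebe} and comparison of areas, each meets a bounded number of the others. Hence $\cG_L$ is a union of a bounded number of separated families. The lemma follows because the series defining $T(q)$ diverges at some exponent larger than $T$.
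\end{proof}

\begin{lem}\label{block}
Let $T^*(\al)>-\infty$ and $0<\e<1$. There are $L\ge1/\e$ and a separated family $\cA$ with $\#\cA\ge e^{(T^*(\al)-\e)L}$ such that
\[
|\ell(g)-L|\le\e L\quad\text{and}\quad|u(g)-\al L|\le\e L\qquad\text{for all }g\in\cA.
\]
\end{lem}

\begin{proof}
Choose $L_0$ such that \eqref{sign} holds and $\e(g)(3+|\al|)<\e/4$ whenever $\ell(g)\ge L_0$. Consider a probability vector $p$ on a separated family on which $\ell\ge L_0$. Let $H$ be its entropy and let $\bar\ell,\bar u$ be the means of $\ell,u$. Let $X$ be the set of all the resulting points $(a,s)=(\bar u/\bar\ell,H/\bar\ell)$.

By area, $\sum e^{-2\ell(g)}\preceq1$ on separated families. So $H\le2\bar\ell+O(1)$, and $s$ is bounded above on $X$. If $p$ is proportional to $e^{-qu}$, then $H-q\bar u=\log\sum e^{-qu}$. Lemma \ref{sep} therefore gives $\sup_X(s-qa)\ge T(q)$ for every $q$. By the Fenchel--Moreau theorem, the least upper semicontinuous concave function above $X$ is at least $T^*$. Hence there is a finite convex combination $(a,s)=\sum\gamma_i(a_i,s_i)$ of points of $X$ with
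\[
|a-\al|<\e/2,\qquad s>T^*(\al)-\e/2.
\]

Let $(\cA_i,p_i)$ be the corresponding data and let $L$ be large. Form the words consisting of a string of letters from $\cA_1$, then a string from $\cA_2$, and so on, where $g\in\cA_i$ occurs exactly $\lfloor p_i(g)\gamma_iL/\bar\ell_i\rfloor$ times in the $i$th string. They form a separated family with $e^{sL+o(L)}$ elements, by Stirling's formula. In each word the sums of $\ell$ and of $u$ over the letters are $L+O(1)$ and $aL+O(1)$. By \eqref{sign}, the error in \eqref{add} is at most $\e L/4+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) is contained in Lemma \ref{upper}. Let $T^*(\al)>-\infty$. Apply Lemma \ref{block} with $\e=\frac12,\frac13,\dots$, and repeat each family sufficiently often. We get families $\cA_j$ and numbers $L_j\to\infty$, with errors tending to $0$, such that $L_{j+1}=o(M_j)$, where $M_j=L_1+\dots+L_j$.

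Let $Y\subset J$ be the set of points $z=\lim g^{(j)}(c)$, where $g^{(j)}=g_1\circ\dots\circ g_j$ and $g_i\in\cA_i$. Since $z\in g^{(j)}(\frac12D)$ for all $j$, we have $Y\subset J_r$. By \eqref{add},
\[
\ell(g^{(j)})=(1+o(1))M_j,\qquad u(g^{(j)})=(\al+o(1))M_j.
\]
As $M_{j+1}/M_j\to1$, \eqref{koebe} and \eqref{gibbs} give $d_m(z)=\al$. So $Y\subset\cD(\al)$.

Let $\nu$ be the distribution of $z$ when the $g_i$ are chosen independently and uniformly. By separation,
\[
\nu(g^{(j)}(D))=\prod_{i\le j}(\#\cA_i)^{-1}\le e^{-(T^*(\al)-o(1))M_j}.
\]
By \eqref{koebe}, the lower local dimension of $\nu$ is at least $T^*(\al)$ on $Y$. Hence $\HD(Y)\ge T^*(\al)$.

We may replace $\cA_1$ by any single element of $\cG$. So $\cD(\al)$ is dense in $J\cap\frac12D$, and in particular contains non-exceptional points. Lemma \ref{upper} now gives $T^*(\al)\ge0$ and the reverse inequality.
\end{proof}

\section{First Returns and Conformal Measures}

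In this section $f\in\cH$ and $\psi=-s\log|f'|+h$ with $h$ dynamically H\"older. Fix a non-periodic point $c\in J$ and a disk $D_0$ about $c$ as in \eqref{holder}. We take $D_0$ so small that $\overline{2D_0}$ misses some repelling cycle.

\subsection{The induced system}
We include the construction of nice sets from \cite{RL,Do}, in the form needed here.

\begin{lem}\label{nice}
For every small $r$ there is a domain $U$ with $D(c,r)\subset U\subset D(c,2r)$ and the following property. If $g$ is a branch over $D_0$ and $g(U)\cap U\ne\emptyset$, then $g(U)\subset U$ and $|g'|\le1/8$ on $D_0$.
\end{lem}

\begin{proof}
Put $B=D(c,r)$. No branch fixes $c$. So by Lemma \ref{finite}, if $r$ is small, every branch with $g(2B)\cap2B\neq\emptyset$ has $|g'|\le1/8$ on $D_0$. Let $U_n$ be the component of $\bigcup_{j=0}^nf^{-j}(B)$ containing $c$. We show by induction that $U_n\subset2B$.

Let $X$ be a component of $U_n\setminus\overline B$, and let $j\ge1$ be minimal with $f^j(X)\cap B\ne\emptyset$. Then $f^j(X)\subset U_{n-j}\subset2B$, so $X\subset g(2B)$ for a branch $g$. Since $\overline X$ meets $\overline B$, we get $\operatorname{diam}X\le r/2$ and $X\subset2B$.

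The set $U=\bigcup U_n$ is a component of the backward invariant open set $\bigcup_{j\ge0}f^{-j}(B)$. This gives the required property.
\end{proof}

Fix such a $U$, with $r$ much smaller than the radius of $D_0$. Let $I$ be the set of branches $g$ with $g(c)\in U$ and $f^i(g(c))\notin U$ for $0<i<n(g)$. The branches with $g(c)\in U$ correspond bijectively to the finite words in the alphabet $I$. Each letter contracts $D(c,4r)$ into itself. So
\[
\pi(\omega)=\lim_{j\to\infty}\omega_1\circ\dots\circ\omega_j(c)
\]
defines a map $\pi:I^\N\to J\cap\overline U$.

For a compact set $K$ with $J\cap\overline U\subset K\subset J$ and a word $g$, let $v(g)\ge1$ be the number of $i\in[0,n(g))$ with $f^i(g(c))\in K$.

\begin{lem}\label{time}
For every $M>0$ there are such a set $K$ and a constant $C_M$ with
\[
Mn(g)\le\ell(g)+C_Mv(g)\qquad\text{for all words }g.
\]
Moreover, $n(g)\preceq\ell(g)$.
\end{lem}

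\begin{proof}
Take $K$ so large that $\log|f'(z)|_\tau\ge M$ whenever $z,f(z)\in J\setminus K$. At most $2v(g)$ steps of the orbit from $g(c)$ to $c$ fail this condition, and at those steps $\log|f'|_\tau$ is bounded below. The sum of $\log|f'|_\tau$ along the orbit is $\ell(g)+O(1)$. This proves the first claim.

Now take $M=1$. By Lemma \ref{finite} and compactness, there is $N$ with the following property: if $z,f^j(z)\in K$, then $|(f^j)'(z)|\ge1/N$, and $|(f^j)'(z)|\ge e$ if also $j\ge N$. Cutting the orbit at every $N$th visit to $K$ gives $\ell(g)\ge\lfloor v(g)/N\rfloor-\log N$. As $\ell(g)\ge\log8$, we get $v(g)\preceq\ell(g)$ and the second claim.
\end{proof}

\subsection{Exponential tails}
Put $W(g)=\exp S_{n(g)}\psi(g(c))$. For $w\in K$, let $\Gamma_K(w)$ be the sum of $e^{S_n\psi(z)}$ over all $n\ge1$ and $z\in K\cap f^{-n}(w)$ such that $f^i(z)\notin U$ for $0<i<n$.

\begin{prop}\label{tail}
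Suppose that $s>\theta$ and that $\Sigma(\psi-\eta\log|f'|)<\infty$ for all $\eta>0$. Then $\Gamma_K$ is bounded on $K$ for every $K$, and
\[
\sum_{g\in I}W(g)e^{\e\ell(g)}<\infty\qquad\text{for some }\e>0.
\]
\end{prop}

\begin{proof}
\emph{Step 1.} Let $U'\subset D(c,r/2)$ be a second domain from Lemma \ref{nice}, with alphabet $I'$. Put $Z_\eta=\sum_{I'}We^{-\eta\ell}$. By bounded distortion, the corresponding sum over words of $j$ letters lies between $(Z_\eta/C)^j$ and $(CZ_\eta)^j$, with $C$ independent of $\eta\in[0,1]$. The hypothesis forces $Z_\eta\le C$ for $\eta>0$. Hence $Z_0\le C$.

\emph{Step 2.} Cover $K$ by finitely many disks $D_i$ as in \eqref{holder}. By Lemma \ref{finite}, we can take them so small that every image $g(D_i)$ meeting $K$ has diameter less than $r/2$. Choose an iterated preimage $c_i\in D_i$ of $c$. Cover the closed $r/2$-neighbourhood of $K$ in $J$ by finitely many disks, each having a branch $b$ into $U'$.

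Let $w\in K\cap D_i$, and let $z=g(w)$ contribute to $\Gamma_K(w)$. For $0<l<n(g)$ we have $f^l(g(c_i))\notin U'$, since otherwise $f^l(z)\in D(c,r)\subset U$. Thus $b(g(c_i))$ is the image of $c$ under a word in $I'$ with at most $N$ letters, where $N$ is independent of $w$ and $z$. The weight of this word is comparable to $e^{S_{n(g)}\psi(z)}$, and the assignment has bounded multiplicity. Therefore
\[
\Gamma:=\sup_K\Gamma_K\preceq\sum_{j\le N}(CZ_0)^j<\infty.
\]

\emph{Step 3.} We use the argument behind Kac's moment formula. For $g\in I$, a choice of $j$ of the $v(g)-1$ intermediate visits to $K$ cuts the orbit into $j+1$ segments of the kind counted by $\Gamma_K$. Hence $\sum_I\binom{v(g)-1}{j}W(g)\le\Gamma^{j+1}$. Multiplying by $(2\Gamma)^{-j}$ and summing over $j$, we find $x=x(K)>0$ with
\begin{equation}\label{kac}
\sum_{g\in I}W(g)e^{xv(g)}<\infty.
\end{equation}

\emph{Step 4.} Choose $\eta>0$ with $s-2\eta>\theta$, and then $A>0$ with $\sum_Ie^{-(s-2\eta)\ell-An}<\infty$. By Lemma \ref{time}, there are $K$ and $C'>0$ such that $(A+\|h\|_\infty)n\le\eta\ell+C'v$. It follows that
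\[
\sum_{g\in I}W(g)e^{\eta\ell(g)-C'v(g)}\le\sum_{g\in I}e^{-(s-2\eta)\ell(g)-An(g)}<\infty.
\]
H\"older's inequality between this and \eqref{kac} gives the claim with $\e=\eta x/(x+C')$.
\end{proof}

\subsection{Pressure and conformal measures}
A function $\Psi$ on $I^\N$ is \emph{H\"older} if, for some $C$ and $\vartheta<1$, $|\Psi(\omega)-\Psi(\omega')|\le C\vartheta^j$ whenever $\omega$ and $\omega'$ share their first $j\ge1$ letters. For real $\Psi$, its pressure under the shift is
\[
\Pi(\Psi)=\lim_{j\to\infty}\frac1j\log\sum_{g\in I^j}\sup_{[g]}e^{S_j\Psi}.
\]
We use the following standard results \cite[Chapter 2 and Section 4.8]{MdU}.

\begin{fact}\label{shift}
If $\Psi$ is real and H\"older and $\sum_{g\in I}\sup_{[g]}e^\Psi<\infty$, then the dual transfer operator has a probability eigenmeasure with eigenvalue $e^{\Pi(\Psi)}$, and $\Psi$ has an invariant Gibbs state $\mu$.

Let $\Psi_\zeta(\omega)$ be holomorphic in $\zeta$ near a point of $\R^k\subset\C^k$, real for real $\zeta$, and uniformly H\"older in $\omega$. If $\sum_{g\in I}\sup_\zeta\sup_{[g]}|e^{\Psi_\zeta}|<\infty$, then $\Pi(\Psi_\zeta)$ is real-analytic. Along a line $\Psi+x\chi$ in such a family, its first derivative is $\int\chi\,d\mu$ and its second derivative is the asymptotic variance of $\chi$. This variance vanishes only if the Birkhoff sums of $\chi-\int\chi\,d\mu$ are uniformly bounded.
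\end{fact}

The induced potential $\Psi(\omega)=S_{n(\omega_1)}\psi(\pi\omega)$ is H\"older. By bounded distortion, $\Sigma(\psi)$ converges if $\Pi(\Psi)<0$ and diverges if $\Pi(\Psi)>0$. The next corollary supplies the measures to which Theorem \ref{main} will be applied.

\begin{cor}\label{conformal}
If $f\in\cH$ and $\phi$ is tame, then $\phi-P(\phi)$ has a conformal measure carried by the points whose orbit meets $\overline U$.
\end{cor}

\begin{proof}
Since $n\preceq\ell$, Proposition \ref{tail} applies to $\psi=\phi-P(\phi)$. So the induced pressure of $\psi-p$ is finite, hence continuous, near $p=0$. It is non-positive for $p>0$ and non-negative for $p<0$. Thus $\Pi(\Psi)=0$.

Let $m_0$ be the image of the eigenmeasure under $\pi$, and put $m_g=g_*(e^{S_{n(g)}\psi\circ g}m_0)$. Then $m_0=\sum_{g\in I}m_g$. Let $E$ be the set of branches over $D_0$ with $f^i(g(c))\notin U$ for $0\le i<n(g)$, and set $m=m_0+\sum_{g\in E}m_g$. This measure is locally finite, because $\Gamma_K(c)<\infty$ for every $K$.

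The one-step prolongations of the elements of $E\cup\{\mathrm{id}\}$ are exactly the elements of $E\cup I$. Hence
\[
\int\sum_{f(z)=w}e^{\psi(z)}F(z)\,dm(w)=\int F\,dm\qquad\text{for all Borel }F\ge0.
\]
This is conformality. The support is backward invariant, so it equals $J$.
\end{proof}

\section{Multifractal Analysis of Analytic Families}

Let $\Lambda\subset\C^d$ be open. Let $(\la,z)\mapsto f_\la(z)$ be a holomorphic map from $\Lambda\times\C$ to the sphere, with $f_\la\in\cH$. Let $\phi_\la=-t\log|f_\la'|+h_\la$ be tame potentials. We write $J_\la$ and $\theta(\la)$ for the objects attached to $f_\la$.

\begin{dfn}
The family is \emph{stable} if the following hold near each $\la_0\in\Lambda$.
\begin{enumerate}
\item[(a)] A holomorphic motion $G_\la$ of $J_{\la_0}$ onto $J_\la$ conjugates $f_{\la_0}$ to $f_\la$.
\item[(b)] The functions $\la\mapsto h_\la(G_\la(z))$ are pluriharmonic and uniformly bounded.
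\item[(c)] Each point of $J_{\la_0}$ is the centre of a disk $D$ such that, for $\la$ near $\la_0$, $2D$ misses $\cP_{f_\la}$ and \eqref{holder} holds for $f_\la,h_\la$ with fixed constants.
\end{enumerate}
\end{dfn}

For $h_\la=0$ this only asks for $J$-stability and for postsingular sets that stay locally away from the Julia set. The families of \cite[Chapter 9]{MU1} are stable, and so is every constant family.

Let $T_\la$ be the temperature function of $\phi_\la-P(\phi_\la)$. Let $\cF(\la,\cdot)$ be the spectrum of a Gibbs measure of this potential; one exists by Corollary \ref{conformal}. By Theorem \ref{main}, $\cF(\la,\cdot)=T_\la^*$ wherever $T^*_\la$ is finite, and the other level sets are empty. Let $(\al_-(\la),\al_+(\la))$ be the interior of $\{T_\la^*>-\infty\}$. Put
\[
Q_\la=\{q:T_\la(q)=\theta(\la)-qt\}.
\]
Let $A_\la$ be the set of $\al$ for which the infimum defining $T_\la^*(\al)$ is attained in $Q_\la$.

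\begin{thm}\label{analytic}
For every stable family the following hold.
\begin{enumerate}
\item $T_\la$ is finite and convex, and $T_\la(q)\ge\theta(\la)-qt$. The set $\{(\la,q):q\notin Q_\la\}$ is open, and $T_\la(q)$ is real-analytic on it.
\item The set $\{(\la,\al):\al\in(\al_-(\la),\al_+(\la))\setminus A_\la\}$ is open. On it $\cF$ is real-analytic and $\partial_\al^2\cF<0$.
\item $A_\la$ is empty or a closed interval containing $t$. In the second case $\cF(\la,t)=\theta(\la)$, and $\cF(\la,\cdot)$ is affine on each side of $t$ in $A_\la$. Thus $\cF(\la,\cdot)$ has at most three points of non-analyticity in $(\al_-(\la),\al_+(\la))$.
\item If $P(-s\log|f_\la'|)\to\infty$ as $s\searrow\theta(\la)$, then $A_\la=\emptyset$.
\end{enumerate}
\end{thm}

Under the hypotheses of \cite{MU1}, it is shown in Section 8.2 there that $T_\la(q)+qt$ lies in the tame range. So $A_\la$ is empty, and (2) contains the final theorem of that memoir.

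For the proof, fix $\la_0$ and apply Section 4 to $f_{\la_0}$, with $D_0$ as in (c). For $\omega\in I^\N$ put $n(\omega)=n(\omega_1)$ and
\[
\ell_\la(\omega)=\log|(f_\la^{n(\omega)})'(G_\la(\pi\omega))|,\qquad H_\la(\omega)=S_{n(\omega)}h_\la(G_\la(\pi\omega)),
\]
where the sum is taken along the orbit under $f_\la$. Let $\Pi(\la,s,q,p)=\Pi(-s\ell_\la+qH_\la-pn)$.

\begin{lem}\label{perturb}
For $\la$ near $\la_0$, the series $\Sigma(-s\log|f_\la'|+qh_\la-p)$ converges if $\Pi(\la,s,q,p)<0$ and diverges if $\Pi(\la,s,q,p)>0$. The function $\theta$ is upper semicontinuous at $\la_0$. If $-s_0\log|f_{\la_0}'|+q_0h_{\la_0}-p_0$ satisfies the hypotheses of Proposition \ref{tail}, then $\Pi$ is real-analytic near $(\la_0,s_0,q_0,p_0)$.
\end{lem}

\begin{proof}
Let $X=J_{\la_0}\cap\overline U$. By the $\la$-lemma, on a small polydisk about $\la_0$ the maps $G_\la|_X$ are uniformly H\"older and $G_\la(X)\subset D_0$. We may also assume that the continuation of our fixed repelling cycle misses $2D_0$.

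For a word $g$, let $g_\la$ be the inverse branch of $f_\la^{n(g)}$ on $2D_0$ that sends $G_\la(c)$ to $G_\la(g(c))$. It omits the cycle, so $|g_\la'|\le C$ on $D_0$ by Koebe's theorem. By the implicit function theorem and Vitali's theorem, $g_\la$ is continuous in $\la$. For $x\in X$, both $g_\la(G_\la(x))$ and $G_\la(g(x))$ are continuous simple solutions of $f_\la^{n(g)}(z)=G_\la(x)$. They agree at $\la_0$, hence for all $\la$.

Koebe's theorem and (c) now show that $\ell_\la$ is uniformly bounded below and that $\ell_\la,H_\la$ are uniformly H\"older. They also give bounded distortion along whole words. The first claim follows by applying Lemma \ref{indep} to the point $G_\la(c)$ and the relatively open set $G_\la(U\cap J_{\la_0})$.

Both $\ell_\la(\omega)$ and $H_\la(\omega)$ are pluriharmonic in $\la$. Write a pluriharmonic function as $v(\la)=v(\la_0)+\operatorname{Re}F(\la)$, with $F$ holomorphic and $F(\la_0)=0$. Then
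\[
v(\la_0)+\tfrac12\big(F(\la)+\overline{F(\bar\zeta)}\big)
\]
extends $v$ holomorphically from $\{\zeta=\bar\la\}$, and the extension is linear in $v$. If $v\ge-B$, the Borel--Carath\'eodory inequality gives $|F(\la)|\preceq(v(\la_0)+B)|\la-\la_0|$ on a smaller polydisk.

Apply this first to the differences of values at $\omega$ and $\omega'$. It shows that the extensions of $\ell_\la$ and $H_\la$ are uniformly H\"older. Then apply it to $\ell_\la(\omega)$ and $H_\la(\omega)$, using $|H_\la|\preceq n\preceq\ell_{\la_0}$. For any $\e>0$, on a small complex neighbourhood the extensions differ from their values at $\la_0$ by at most $\e\ell_{\la_0}$. In particular $\ell_\la/\ell_{\la_0}\to1$ uniformly, which gives the semicontinuity of $\theta$. The last claim follows from Proposition \ref{tail} and Fact \ref{shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Write $p(\la)=P(\phi_\la)$. As in Corollary \ref{conformal}, $\Pi$ vanishes at $(\la_0,t,1,p(\la_0))$. It is analytic there by Lemma \ref{perturb}, and $\partial_p\Pi=-\int n\,d\mu<0$. So $p(\la)$ is real-analytic by the implicit function theorem.

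By \eqref{temp}, $s_\la(q)=T_\la(q)+qt$ is the critical value of $s$ for the series $\Sigma(-s\log|f_\la'|+q(h_\la-p(\la)))$. It is finite because $n\preceq\ell$, and convex in $q$ by H\"older's inequality. If the series converges, then
\[
P(-s\log|f_\la'|)\le|q|\,\|h_\la-p(\la)\|_\infty.
\]
This gives both $s_\la(q)\ge\theta(\la)$ and (4).

Suppose that $s_0=s_{\la_0}(q_0)>\theta(\la_0)$. By Lemma \ref{perturb}, $\Pi(\la,s,q,qp(\la))$ is analytic near $(\la_0,s_0,q_0)$. It vanishes there because $s_0$ is critical, and $\partial_s\Pi=-\int\ell_{\la_0}d\mu<0$. So $s_\la(q)$ is analytic near $(\la_0,q_0)$. Together with the semicontinuity of $\theta$, this proves (1).

Differentiating twice, we find that $s_{\la_0}''(q_0)\int\ell_{\la_0}d\mu$ is the asymptotic variance of the mean zero function
\[
H_{\la_0}-p(\la_0)n-s'_{\la_0}(q_0)\ell_{\la_0}.
\]
If the variance vanishes, this function has bounded Birkhoff sums. Then $s_{\la_0}$ is affine on $\R$, and $(\al_-(\la_0),\al_+(\la_0))$ is empty.

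Now let $\al_0\in(\al_-(\la_0),\al_+(\la_0))\setminus A_{\la_0}$. The function $T_{\la_0}(q)+q\al_0$ tends to $\infty$ with $|q|$, so it has a minimum at some $q_0\notin Q_{\la_0}$. We have just seen that $T_{\la_0}''(q_0)>0$. Hence $T_\la'(q)=-\al$ has an analytic solution $q(\la,\al)\notin Q_\la$ near $(\la_0,\al_0)$, and this solution is the unique minimizer. There $\cF=T_\la(q)+q\al$ and $\partial_\al^2\cF=-1/T_\la''(q)$. This proves (2).

Finally, $T_\la^*(\al)=\inf_q(s_\la(q)+q(\al-t))$. If $Q_\la$ is non-empty, it is the interval on which the convex function $s_\la$ takes its minimum $\theta(\la)$. The set $t-A_\la$ is the union of the subdifferentials of $s_\la$ over $Q_\la$, which is a closed interval containing $0$. For $\al\in A_\la$ the minimum is attained at $\max Q_\la$ if $\al<t$, and at $\min Q_\la$ if $\al>t$. This proves (3).
\end{proof}

\section{The Escaping Set}

If $\cP_f\cap J=\emptyset$, then $J\setminus J_r$ consists of the escaping points and the countably many prepoles.

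\begin{thm}\label{escape}
Let $\cP_f$ be bounded and disjoint from $J$. Let $m$ be conformal for a tame potential $-t\log|f'|+h$ with $t>0$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\infty$ is not an asymptotic value, and the poles have bounded multiplicities.
\item[(b)] $\int_{|w|>2}(\log|w|)^A|w|^{-t}dm(w)<\infty$ for every $A$.
\end{enumerate}
Then $d_m(z)=t$ at every escaping point $z\in J$ where $d_m(z)$ exists and is finite. These points form a set of dimension at most $\theta$, and $\theta\le T^*(t)$. So the escaping points do not change the spectrum.
\end{thm}

\begin{proof}
Take $R$ with $\cP_f\subset D(0,R)$, and a disk $D=D(c,r)$ with $2D\subset\{|w|>eR\}$. Put $E(\xi)=R\,e^\xi$ on $\mathbb H=\{\operatorname{Re}\xi>0\}$. Let $\tilde m$ be the lift of $|w|^{-t}dm(w)$ by $E$.

Let $z\in J$ escape, with $d_m(z)=\al<\infty$. For large $n$ write $f^n(z)=E(\xi_n)$ and $x_n=\operatorname{Re}\xi_n$. Let $\Phi:\mathbb H\to\C$ be the lift with $f^n\circ\Phi=E$ and $\Phi(\xi_n)=z$.

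Let $V$ be the component of $\{|f|>R\}$, poles included, that contains $f^{n-1}(z)$. It is simply connected and misses $\cP_f$, so it pulls back univalently to $z$. Either $V$ is a logarithmic tract, and we put $k=\infty$, or it contains a single pole, of multiplicity $k$. In the first case $\Phi$ is univalent. In the second, $\Phi(\xi)=\Theta(e^{-\xi/k})$ with $\Theta$ univalent on the unit disk.

Choose $\xi'$ with $E(\xi')=c$ and $|\operatorname{Im}(\xi'-\xi_n)|\le\pi$. Let $g_n$ be the branch of length $n$ over $D$ with $g_n(c)=\Phi(\xi')$. Put $r_n=|g_n'(c)|$ and $y=y_n=2\min\{x_n,k\}$. We claim that for some $B$ independent of $n$, and for every $A$,
\begin{equation}\label{two}
|z-g_n(c)|\le y^Br_n,\qquad m(D(z,y^{-B}r_n))\le C_Ae^{n\|h\|_\infty}r_n^ty^{-A}.
\end{equation}
We shall use that $m(\Phi(\Omega))\le e^{n\|h\|_\infty}\int_\Omega|\Phi'|^td\tilde m$ for $\Omega\subset\mathbb H$, by conformality.

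Suppose first that $x_n\le k$. For large $n$ this can happen only under (b). The map $\Phi$ is univalent on $\{\xi\in\mathbb H:|\operatorname{Im}(\xi-\xi_n)|<x_n\}$, where $\xi_n$ and $\xi'$ are at hyperbolic distance $O(\log y)$. Koebe's theorem gives the first inequality, and $|\Phi'|=y^{O(1)}r_n$ on $\Omega=D(\xi_n,1)$. For large $B$ we thus have $D(z,y^{-B}r_n)\subset\Phi(\Omega)$. Since $\operatorname{Re}\xi\ge y/4$ on $\Omega$, the second inequality follows from (b).

Suppose next that $x_n>k$. Then $|\Theta^{-1}(z)|<1/e$, while $|e^{-\xi'/k}|\succeq1$ and $1-|e^{-\xi'/k}|\succeq1/k$. Koebe's theorem gives the first inequality, and $|\Theta'(0)|=y^{O(1)}r_n$. For large $B$ we have $D(z,y^{-B}r_n)\subset\Theta(D(0,\frac12))$. Apart from one prepole, which has no mass, the latter set is $\Phi(\Omega)$ with $\Omega=\{\operatorname{Re}\xi>k\log2,\ |\operatorname{Im}\xi|\le\pi k\}$. Its measure is at most
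\[
e^{n\|h\|_\infty}\,y^{O(1)}r_n^t\int_{|w|>2^kR}|w|^{-t(1+1/k)}\,dm(w).
\]
Under (b), the integral is $O(y^{-A})$ for every $A$. Under (a), $k$ takes finitely many values. For each of them the integral is finite, being comparable to the measure of a bounded neighbourhood of a pole of multiplicity $k$. This proves \eqref{two}.

Write $y^{-B}r_n=e^{-L_n}$. In both cases $f^{n-1}$ maps $D(z,e^{-L_n})$ univalently into $V$, which misses the non-empty set $\cP_f$. By Koebe's theorem,
\[
e^{-L_n}|(f^{n-1})'(z)|\preceq1+|f^{n-1}(z)|.
\]
Since $|f'|_1\to\infty$ along the orbit of $z$, we get $n=o(L_n)$. The second inequality in \eqref{two} now yields
\[
(\al-t+o(1))L_n\ge(A-tB)\log y_n\qquad\text{for every }A.
\]
Hence $\al\ge t$ and $\log y_n=o(L_n)$, so that $\ell(g_n)\sim L_n$. By the first inequality, $g_n(D)\subset D(z,r_n^{1-o(1)})$. As $m(g_n(D))\ge r_n^{t+o(1)}$, we get $\al\le t$.

Finally, for each $\e>0$ the point $z$ lies in infinitely many of the sets $D(g(c),e^{-(1-\e)\ell(g)})$ with $n(g)\le\e\ell(g)$. Given $s>\theta$, choose $p>0$ with $\Sigma(-s\log|f'|-p)<\infty$. Over the branches with $g(c)$ in a bounded set, these radii have summable powers of exponent $(s+p\e)/(1-\e)$. So the dimension is at most $\theta$. The inequality $\theta\le T^*(t)$ follows from $T(q)+qt\ge\theta$, as in Theorem \ref{analytic}.
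\end{proof}

\begin{cor}\label{whole}
The conclusion of Theorem \ref{escape} holds for the conformal measures and Gibbs states of \cite{MU1}, for every dynamically semi-regular function with bounded postsingular set.
\end{cor}

\begin{proof}
Suppose that (a) fails. We check that $\al_2\le1$ in \eqref{growth}. Near a pole of multiplicity $k$ we have $|f'|\asymp|f|^{1+1/k}$, so $\al_2\le1+1/k$. This settles the case of unbounded multiplicities. Otherwise there is a logarithmic tract, with a univalent map $\Phi$ such that $f\circ\Phi=E$. On $\{\operatorname{Re}\xi\ge2,\ |\operatorname{Im}\xi|\le\pi\}$, Koebe's theorem bounds $|\Phi|$ and $1/|\Phi'|$ by a power of $\operatorname{Re}\xi$. So at $z=\Phi(\xi)$ both $|z|$ and $|f'(z)/f(z)|$ are bounded by a power of $\log|f(z)|$. As $J$ is unbounded, again $\al_2\le1$.

The conformal measure of \cite{MU1} is a probability measure in a metric $|z|^{-\tau}|dz|$ with $\tau<\al_2$. Its Euclidean version $m$ therefore satisfies $\int|w|^{-\tau t}dm<\infty$ with $\tau<1$, and (b) follows. The Gibbs state has a positive continuous density, hence the same local dimensions.
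\end{proof}

\section{Two Examples}

We use series of poles, in the spirit of Bergweiler and Kotus \cite{BK}. Let $b_1\ge100$, $b_{j+1}\ge eb_j$, $0<\e_j\le1/10$ and $k_j\in\N$, with $\sum(4\e_j)^{k_j}\le1/100$. Put
\[
f(z)=\sum_j\Big(\frac{\e_jb_j}{z-b_j}\Big)^{k_j},\qquad\Delta_j=D(b_j,b_j/4).
\]
The $\Delta_j$ are disjoint, and $|f|\le1/100$ outside their union. On $\Delta_j$, $f$ differs from the $j$th term by a holomorphic function of modulus at most $1/100$.

If $z\in\Delta_j$ and $|f(z)|\ge1/2$, then $|z-b_j|\le0.21b_j$. There the derivative of the $j$th term has modulus at least $2/b_j$, and that of the remainder at most $1/(4b_j)$. So $f$ has no finite singular value of modulus greater than $1/2$. The unit disk is mapped into $\overline{D(0,1/100)}$. Hence $\cP_f$ is a compact subset of the Fatou set, $f\in\cH$, and $J\subset\bigcup\Delta_j$. Every $w$ with $|w|>1$ has exactly $k_j$ preimages $z\in\Delta_j$, and at each of them
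\begin{equation}\label{der}
|f'(z)|_1\asymp k_j\e_j^{-1}|w|^{1/k_j},
\end{equation}
with absolute constants.

\subsection{A spectrum with a corner}
The mechanism is negative pressure at the exponent $\theta$, which Mayer and Zdunik \cite{MZ} realized for entire functions.

\begin{prop}\label{corner}
There are $f\in\cH$ with bounded postsingular set and a tame potential whose spectrum is not differentiable at an interior point of its domain.
\end{prop}

\begin{proof}
Take $b_j=e^{j+5}$, $k_j=2^j$ and $\e_j=\delta j^{-2}$. By \eqref{der}, $P(-\log|f'|)<0$ if $\delta$ is small. For $s<1$, the $k_j$ branches from $\Delta_j$ into itself give
\[
P(-s\log|f'|)\ge\log(k_j^{1-s}\e_j^s)-O(1),
\]
and the right side tends to $\infty$ with $j$. So $\theta=1$.

Let $h$ equal $a$ on $\Delta_1$, $-1$ on $\Delta_2$, and $0$ elsewhere. It is dynamically H\"older. Both $\Delta_1$ and $\Delta_2$ contain repelling fixed points. So we can choose $a>0$ such that $\phi=-2\log|f'|+h$ has zero pressure.

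The function $s(q)=T(q)+2q$ is at least $1$. It equals $1$ on some interval $[-q_0,q_0]$ with $q_0>0$, because $P(-\log|f'|+qh)<0$ there. The two fixed points give $s(q)\succeq|q|$. Hence $T^*$ is finite near $2$, $\cF(2)=1$, and $\cF(\al)\le1-q_0|\al-2|$ near $2$.
\end{proof}

\subsection{Failure on the whole Julia set}

\begin{thm}\label{counter}
There is a meromorphic function $f$ of order zero, with $\cP_f$ bounded and disjoint from $J$, that has the following properties. The potential $\phi=-2\log|f'|$ is tame. For the conformal measure $m$ of Corollary \ref{conformal} we have $T^*(3)=-\infty$, but
\[
\HD\{z\in J:d_m(z)=3\}\ge1.
\]
\end{thm}

\begin{proof}
Let $x_n=2^{2^n}$ for $n\ge n_0$, with $n_0$ large. For each $n$ we use
\begin{itemize}
\item a principal pole, with $b=e^{x_n}$, $\e=1/10$ and $k=x_{n+1}=x_n^2$;
\item satellite poles, with $b=e^{x_n+2^i}$, $\e=2^{i-n}/x_n$ and $k=1$, for $0\le i\le2^n$.
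\end{itemize}
Denote the disk of the $n$th principal pole by $\Delta^n$. There are $O((\log r)^2)$ poles in $D(0,r)$, counted with multiplicity, and $|f|\le1$ on the circles that avoid the $\Delta_j$. So $f$ has order zero.

For $s>1$ we have $\sum k_j^{1-s}\e_j^s<\infty$, so $\theta\le1$ and $\phi$ is tame. Put $p=P(\phi)\le0$. By \eqref{temp}, $T(q)+2q\le T(0)$ for $q<0$. Hence $T^*(3)=-\infty$.

Let $dM=|z|^{-2}dm$. We first show that $M$ is finite. By \eqref{der} and conformality, for large $R$ and every Borel set $B$,
\[
M(f^{-1}(B)\setminus D(0,R))\le\tfrac12M(B).
\]
Almost every orbit meets $D(0,R)$, so $M(\C)\le2M(D(0,R))<\infty$. Using \eqref{der} again,
\[
M(\Delta_j)\asymp\frac{\e_j^2}{k_j}\int|w|^{-2/k_j}dM(w)\asymp\frac{\e_j^2}{k_j}.
\]
So $\Delta^n$ has mass $\asymp x_n^{-2}$, and its $i$th satellite has mass $\asymp4^{i-n}x_n^{-2}$. Uniformly for $5\le\varrho\le x_n/2$, it follows that
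\begin{equation}\label{annulus}
M\{w:|\log|w|-x_n|\le\varrho\}\asymp x_n^{-2}(1+4^{-n}\varrho^2)=\varrho^2x_n^{-2+o(1)}.
\end{equation}

Let $Y=\{z:f^{n-n_0}(z)\in\Delta^n\text{ for all }n\ge n_0\}$. Its points are limits of prepoles, so $Y\subset J$. Fix $z\in Y$ and $n>n_0$. Let $\Phi:\mathbb H\to\C$ be a lift with $f^{n-n_0}\circ\Phi=\exp$ and $\Phi(\xi_n)=z$, so that $|\operatorname{Re}\xi_n-x_n|<1$. The pole in $\Delta^{n-1}$ has multiplicity $x_n$. As in Section 6, $\Phi$ is therefore univalent on $D(\xi_n,x_n/2)$. By \eqref{der}, the step from $\Delta^i$ to $\Delta^{i+1}$ has $|f'|_1\asymp x_{i+1}$. Thus
\[
\delta_n:=|\Phi'(\xi_n)|=e^{O(n)}(x_{n_0+1}\cdots x_n)^{-1}=x_n^{-2+o(1)},\qquad x_n\delta_n\asymp\delta_{n-1}.
\]

For $10\le\varrho\le x_n/4$, the set $\Phi(D(\xi_n,\varrho))$ lies between two disks about $z$ with radii $\asymp\varrho\delta_n$. By \eqref{annulus}, the lift of $M$ gives $D(\xi_n,\varrho)$ the mass $\varrho^3x_n^{-2+o(1)}$. Hence
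\[
m\big(\Phi(D(\xi_n,\varrho))\big)=e^{O(n)}\delta_n^2\,\varrho^3x_n^{-2+o(1)}=(\varrho\delta_n)^{3+o(1)}.
\]
Up to bounded factors, the radii $\varrho\delta_n$ cover all small scales. So $d_m(z)=3$.

At stage $n$, the set $Y$ is covered by $x_{n_0+1}\cdots x_n$ univalent preimages of $\Delta^n$. Let $\nu$ be the probability measure on $Y$ that gives them equal mass. The set $\Phi(D(\xi_n,\varrho))$ meets $O(\varrho)$ of them, so its $\nu$-measure is at most $(\varrho\delta_n)^{1-o(1)}$. Thus $\nu$ has lower local dimension at least $1$ on $Y$, and $\HD(Y)\ge1$.
\end{proof}

\end{document}
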